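\documentclass[reqno,12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\rmd}{{\mathrm{d}}}
\newcommand{\iop}{{\mathbf{i}}}
\DeclareMathOperator{\imaginary}{Im}
\renewcommand{\Im}{\imaginary}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal Dispersion for the Hofstadter Model]{Optimal Dispersion for the Hofstadter Model with Rational Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

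\begin{document}

\begin{abstract}
We determine the exact rate of dispersive decay for the Hofstadter model on $\bbZ^2$ at every rational flux $p/q$. It is $t^{-2/3}$ when $q$ is odd and $t^{-3/4}$ when $q$ is even. We also find the exact rate for every anisotropic version of the model, and deduce decay of small solutions of the associated nonlinear Schr\"odinger equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
We study the discrete magnetic Laplacians $H=H_{\alpha,\lambda}:\ell^2(\bbZ^2)\to\ell^2(\bbZ^2)$ defined by
\begin{equation}\label{eq:H}
\begin{split}
[H\psi](n)={}&\psi(n_1+1,n_2)+\psi(n_1-1,n_2)\\
&+\lambda e^{2\pi\iop\alpha n_1}\psi(n_1,n_2+1)+\lambda e^{-2\pi\iop\alpha n_1}\psi(n_1,n_2-1),
\end{split}
\end{equation}
where $\alpha\in\bbR$ is the \emph{flux} and $\lambda>0$ is the \emph{coupling}.

These operators describe an electron on a square lattice in a constant magnetic field, and go back to Harper \cite{Harper}. The isotropic case $\lambda=1$ is the \emph{Hofstadter model} \cite{Hofstadter}, the basic lattice model of the quantum Hall effect \cite{TKNN}. A Fourier transform in $n_2$ turns $H$ into the family of almost Mathieu operators, and its spectrum is understood in great detail. Our concern is the time evolution $e^{-\iop tH}$, and specifically the decay of its norm from $\ell^1$ to $\ell^\infty$, which measures how quickly a wave packet flattens.

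In the continuum, a constant magnetic field in the plane produces pure point spectrum, so there is no decay. On the lattice with $\alpha=0$, the norm decays like $t^{-2/3}$ \cite{SK}. For $\alpha=p/q$, the operator is periodic with $q$ bands, and the rate is governed by the most degenerate points of the $q$ band functions.

In two dimensions, such an analysis has been carried out for several models with an explicit dispersion relation. Schultz \cite{Schultz} treated the lattice wave equation. Borovyk and Goldberg \cite{BG} obtained the rate $t^{-3/4}$ for the Klein--Gordon equation on $\bbZ^2$. For the Schr\"odinger equation, Ge, Hua, Jia, and Zhou \cite{GHJZ} obtained $t^{-3/4}$ on the triangular lattice, and Hong, Tadano, and Yang \cite{HTY} obtained $t^{-2/3}$ on the honeycomb lattice. These models have one or two bands. The band functions of $H_{p/q,\lambda}$ are instead the roots of a polynomial of degree $q$. To our knowledge, the rate of decay has not been found for any $q\geq3$, and it was not known whether it deteriorates as $q$ grows.

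The corresponding question on the line has recently been answered. Mi and Zhao \cite{MZ} proved the rate $t^{-1/(q+1)}$ for potentials of period $q\geq 2$, and Damanik, Fillman, and Young \cite{DFY} improved this to $t^{-1/3}$ for all periods. Their key observation is that the quasimomentum, viewed as a function of the energy, is a Herglotz function, the Marchenko--Ostrovski mapping. Its odd derivatives are therefore positive on the spectrum, which limits how degenerate a band function can be. Black, Damanik, Fillman, and Young \cite{BDFY} sharpened this convexity, improving on \cite{BDT}, and applied it to limit-periodic operators. In the present paper we use the observation of \cite{DFY} in two dimensions.

\subsection{Results}
We write $\langle t\rangle=\sqrt{1+t^2}$, and fractions $p/q$ are always in lowest terms with $q\geq1$. Our main result is that the rate of dispersion in the Hofstadter model depends only on the parity of $q$.

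\begin{theorem}\label{thm:hofstadter}
Let $H=H_{p/q,1}$. Put $\gamma=2/3$ if $q$ is odd and $\gamma=3/4$ if $q$ is even. There is a constant $M\geq 1$ such that
\begin{equation}\label{eq:main}
M^{-1}\langle t\rangle^{-\gamma}\leq\|e^{-\iop tH}\|_{\ell^1\to\ell^\infty}\leq M\langle t\rangle^{-\gamma}
\quad\text{for all }t\in\bbR.
\end{equation}
\end{theorem}

For general coupling, the exponent can be read off from the Chambers polynomial $\Delta$, which is defined in \eqref{eq:chambers} below.

\begin{theorem}\label{thm:general}
Let $H=H_{p/q,\lambda}$ with $\lambda>0$. Then \eqref{eq:main} holds for some $M\geq1$, with
\[
\gamma=\begin{cases}2/3&\text{if $\Delta$ and $\Delta''$ have a common zero,}\\ 3/4&\text{otherwise.}\end{cases}
\]
If $q$ is odd, then $\gamma=2/3$ for all $\lambda$. If $q$ is even, then $\gamma=3/4$ for all but finitely many $\lambda$.
\end{theorem}

\begin{remark}\mbox{\,}
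\begin{enumerate}
\item The case $q=1$ is the free one. For $q=2$, the band functions are $\pm2(\cos^2\xi_1+\lambda^2\cos^2\xi_2)^{1/2}$, which is a translate of the dispersion relation of the lattice wave equation; compare \cite{Schultz,BG}. We claim novelty only for $q\geq3$.\medskip

\item Rationality is necessary in Theorem~\ref{thm:hofstadter}. For irrational $\alpha$, the spectrum of $H_{\alpha,1}$ has Hausdorff dimension at most $1/2$ \cite{JK}. A bound $|\langle e^{-\iop tH}\delta_0,\delta_0\rangle|\lesssim\langle t\rangle^{-\gamma}$ forces dimension at least $\min\{2\gamma,1\}$, so it fails for every $\gamma>1/4$. In particular, $M$ cannot be chosen independently of the flux.\medskip

\item By \cite{KT}, the upper bound implies the Strichartz estimates $\|e^{-\iop tH}\psi\|_{L^r_t\ell^s}\lesssim\|\psi\|_2$ for $r,s\geq2$ with $1/r+\gamma/s\leq\gamma/2$.
\end{enumerate}
\end{remark}

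The usual bootstrap argument transfers the upper bound to small solutions of the nonlinear equation
\begin{equation}\label{eq:nls}
\iop\,\partial_t\psi=H\psi\pm|\psi|^{\nu-1}\psi .
\end{equation}

\begin{corollary}\label{cor:nls}
Let $H$ and $\gamma$ be as in Theorem~\ref{thm:general}, and let $\nu>2+1/\gamma$. There are $C,\delta>0$ such that every solution of \eqref{eq:nls} with $\|\psi(0)\|_1\leq\delta$ obeys
\[
\|\psi(t)\|_\infty\leq C\langle t\rangle^{-\gamma}\|\psi(0)\|_1\quad\text{for all }t\in\bbR .
\]
\end{corollary}

In particular, every $\nu>7/2$ is allowed, whatever the rational flux and the coupling.

Let us describe the argument. Each band function has the form $f(a\cos x+b\cos y)$, where $f$ is a branch of the inverse of a real polynomial. Its degeneracy is the order of contact between $f$ and a function $h$ determined by the level curves of $a\cos x+b\cos y$. We compare the Schwarzian derivatives of $f$ and $h$ with that of $\arccos$. The Herglotz representation yields two inequalities for $f$, while an explicit computation shows that $h$ always violates one of them. This leaves only folds and cusps, apart from the conical points and four exceptional quasimomenta. At the latter, the exponent drops to $2/3$ precisely when $\Delta$ and $\Delta''$ have a common zero. For $\lambda=1$ and even $q$, we exclude this by reducing modulo a prime above $2$.

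Section~\ref{sec:MO} contains the Floquet theory, the Herglotz inequalities, and the arithmetic argument. The singularities of the band functions are classified in Section~\ref{sec:bands}, and the results above are proved in Section~\ref{sec:disp}. The appendix supplies the oscillatory integral estimate that we need.

\section{Analysis of the Chambers Polynomial}\label{sec:MO}

Fix $H=H_{p/q,\lambda}$. For $\xi\in\bbT^2=(\bbR/2\pi\bbZ)^2$, the expression \eqref{eq:H} preserves the space of functions $e^{\iop n\cdot\xi}v(n_1)$ with $v:\bbZ/q\bbZ\to\bbC$. It acts on $v$ by the Hermitian matrix
\[
[H(\xi)v](j)=e^{\iop\xi_1}v(j+1)+e^{-\iop\xi_1}v(j-1)+2\lambda\cos(\xi_2+2\pi jp/q)v(j).
\]
Fourier inversion gives, for continuous $G$,
\begin{equation}\label{eq:kernel}
\langle G(H)\delta_{n'},\delta_n\rangle=\int_{\bbT^2}e^{\iop(n-n')\cdot\xi}\,[G(H(\xi))]_{n_1n_1'}\,\frac{\rmd\xi}{4\pi^2}.
\end{equation}
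Chambers' formula \cite{Chambers,BS} states that
\begin{equation}\label{eq:chambers}
\det(E-H(\xi))=\Delta(E)-2\cos(q\xi_1)-2\lambda^q\cos(q\xi_2)
\end{equation}
for a monic real polynomial $\Delta$ of degree $q$. Since $H(\xi+(\pi,\pi))=-H(\xi)$, we have $\Delta(-E)=(-1)^q\Delta(E)$.

Write $k=(x,y)=q\xi$, and set
\[
a=\frac1{1+\lambda^q},\qquad b=1-a,\qquad g=\frac{\Delta}{2+2\lambda^q},\qquad u(k)=a\cos x+b\cos y.
\]
The eigenvalues of $H(\xi)$ are the solutions of $g(E)=u(k)$. Consequently,
\begin{equation}\label{eq:real}
\Sigma:=g^{-1}([-1,1])\subset\bbR,
\end{equation}
and $\Sigma$ is the spectrum of $H$. The solutions of $g(E)=c$ are simple for $|c|<1$ and at most double for $c=\pm1$, since otherwise a small change of $c$ within $[-1,1]$ would produce nonreal ones. We list them as $f_1(c)\leq\dots\leq f_q(c)$. Each $f_j$ is continuous on $[-1,1]$, and analytic with $f_j'\neq0$ on $(-1,1)$. The \emph{band functions} are
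\[
\phi_j(k)=f_j(u(k)).
\]
We call $k$ \emph{regular} for $\phi_j$ if $g'(\phi_j(k))\neq0$, and \emph{conical} otherwise. Near a regular point $\phi_j$ is analytic. Modulo $2\pi$, only $(0,0)$ and $(\pi,\pi)$ can be conical.

Replacing $g$ by $-g$ and $k$ by $k+(\pi,\pi)$ preserves both \eqref{eq:real} and the eigenvalue equation, and it replaces $f_j(u)$ by $f_j(-u)$. We refer to this symmetry as \emph{reflection}.

Recall the Schwarzian derivative $\cS F=F'''/F'-\frac32(F''/F')^2$ and its chain rule $\cS(F_1\circ F_2)=(\cS F_1\circ F_2)(F_2')^2+\cS F_2$. We put
\[
A(u)=\cS\arccos(u)=\frac{2+u^2}{2(1-u^2)^2},\qquad D_F=\cS F-A .
\]
The next lemma is where the idea of \cite{DFY} enters. Positivity of the Schwarzian derivative of a Herglotz function is classical \cite{Donoghue}; we also need to control its logarithmic derivative.

\begin{lemma}\label{lem:herglotz}
Let $f=f_j$. On $(-1,1)$ we have, for both choices of sign,
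\begin{equation}\label{eq:Df}
D_f<0\qquad\text{and}\qquad \pm D_f'+\frac4{1\pm u}D_f\leq0 .
\end{equation}
If $f(1)$ is a double zero of $g-1$, then there is a function $F$, analytic at $0$, with $F'(0)\neq0$ and $\cS F(0)<0$, such that for small $\theta\geq0$ the solutions of $g(E)=\cos\theta$ near $f(1)$ are $f(\cos\theta)=F(\theta)$ and $F(-\theta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:real}, $g$ maps the upper half-plane $\bbC_+$ into $\bbC\setminus[-1,1]$, and $\cos:\bbC_+\to\bbC\setminus[-1,1]$ is a covering map. Hence $g=\cos\Theta$ for an analytic $\Theta:\bbC_+\to\bbC_+$, the Marchenko--Ostrovski mapping. The function $\Im\Theta=\log|g+\sqrt{g^2-1}|$ extends continuously to $\bbR$, vanishes exactly on $\Sigma$, and grows logarithmically. Thus the Herglotz representation of $\Theta$ has no linear term, and its measure is $\pi^{-1}\Im\Theta(s)\,\rmd s$. It follows that $\Theta$ continues analytically across the interior of $\Sigma$, where it is real and
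\[
\Theta^{(j)}(E)=\frac{j!}{\pi}\int_{\bbR\setminus\Sigma}\frac{\Im\Theta(s)}{(s-E)^{j+1}}\,\rmd s,\qquad j\geq1 .
\]
Fix $E$ in this interior. Let $\bbE$ denote expectation for the probability measure proportional to $(s-E)^{-2}\Im\Theta(s)\,\rmd s$, and put $X=(s-E)^{-1}$. Then $\Theta^{(j+1)}/\Theta'=(j+1)!\,\bbE X^j$, so
\begin{equation}\label{eq:variance}
\begin{split}
\cS\Theta&=6\,\bbE\big[(X-\bbE X)^2\big]>0,\\
(\cS\Theta)'&=\frac{\Theta^{(4)}}{\Theta'}-4\frac{\Theta''\Theta'''}{(\Theta')^2}+3\Big(\frac{\Theta''}{\Theta'}\Big)^3=24\,\bbE\big[X(X-\bbE X)^2\big].
\end{split}
\end{equation}

Up to a sign and an additive constant, $\Theta\circ f$ equals $\arccos$. The chain rule therefore gives $D_f=-(\cS\Theta\circ f)(f')^2<0$. Now take $E=f(u)$. Since $s$ lies outside $f([-1,1])$, we have $f'(u)X\leq f'(u)/(f(1)-f(u))$, whether $f$ is increasing or decreasing. By \eqref{eq:variance},
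\begin{equation}\label{eq:logder}
\frac{D_f'}{D_f}\leq\frac{4f'}{f(1)-f}+\frac{2f''}{f'} .
\end{equation}
Let $E_1=f(1),E_2,\dots,E_q$ be the zeros of $g-1$, all of which are real. Put $\rho_i=(E-E_i)^{-1}$ and $\rho=\sum_i\rho_i$. Then $g'(E)=(u-1)\rho$ and $g''(E)=(u-1)(\rho^2-\sum_i\rho_i^2)$. As $f'=1/g'$ and $f''/f'=-g''/(g')^2$, the right side of \eqref{eq:logder} equals
\[
\frac{2}{(1-u)\rho^2}\Big(2\rho^2-(\rho-\rho_1)^2-\sum_{i\geq2}\rho_i^2\Big)\leq\frac4{1-u}.
\]
This proves \eqref{eq:Df} with the lower sign. The upper sign follows by reflection.

Finally, a double zero $f(1)$ of $g-1$ is shared by two adjacent bands, so it lies in the interior of $\Sigma$. With the appropriate sign, $F(\theta)=\Theta^{-1}(\Theta(f(1))\pm\theta)$ has the stated properties, because $\cS F=-(\cS\Theta\circ F)(F')^2$.
\end{proof}

We next decide when $\Delta$ and $\Delta''$ have a common zero. The proof starts from two known descriptions of the density of states, one through closed walks \cite{BVZ} and one through Chambers' formula \cite{WOR}.

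\begin{lemma}\label{lem:arith}
If $q$ is odd, then $\Delta(0)=\Delta''(0)=0$. If $q$ is even, then $\Delta$ and $\Delta''$ have no common zero for $\lambda=1$, nor for any $\lambda$ outside a finite set.
\end{lemma}

\begin{proof}
For odd $q$, the polynomial $\Delta$ is odd. For even $q$, the resultant of $\Delta$ and $\Delta''$ is a polynomial in $\lambda$, so it suffices to treat $\lambda=1$.

We begin with an identity valid for $\lambda=1$ and any $q$. Put $\omega=e^{2\pi\iop p/q}$, and note that $\Delta(E)=\det(E-H(0))+4$ has coefficients in $\bbZ[\omega]$. The moment $\langle H^j\delta_n,\delta_n\rangle$ is the sum of $\omega^{\mathrm{area}}$ over the closed nearest-neighbor walks of length $j$ from $n$, where the area is signed. Rotation by $\pi/2$ about $n$ preserves the area, and for $j\geq1$ its orbits have exactly four elements. So for $j\geq1$ the moment equals $4L_j(\omega)$, where $L_j$ is a Laurent polynomial with integer coefficients, independent of $n$ and of the flux, and $L_j=0$ for odd $j$. Let
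\[
W(E)=\sum_{j\geq1}L_j(\omega)E^{-j}.
\]
The mean of $(2\cos x+2\cos y)^{2j}$ is $\binom{2j}{j}^2=4\binom{2j-1}{j}^2$, and the odd powers have mean zero. Hence \eqref{eq:kernel} and \eqref{eq:chambers} give, for large $|E|$,
\begin{equation}\label{eq:walks}
\begin{split}
1+4W&=\frac Eq\int_{\bbT^2}\tr(E-H(\xi))^{-1}\frac{\rmd\xi}{4\pi^2}\\
&=\frac{E\Delta'}{q\Delta}\bigg(1+4\sum_{j\geq1}\binom{2j-1}{j}^2\Delta^{-2j}\bigg).
\end{split}
\end{equation}
Let $Q\in\bbZ[\omega][E]$ be the part of the Laurent series $\Delta W$ consisting of strictly positive powers of $E$. Multiplying \eqref{eq:walks} by $\Delta$ and keeping these powers, we find
\begin{equation}\label{eq:Q}
E\Delta'/q=\Delta-\Delta(0)+4Q .
\end{equation}

Now let $q=dq_0$, with $d\geq2$ a power of two and $q_0$ odd. Let $\omega_0$ be the primitive $q_0$th root of unity with $(\omega/\omega_0)^d=1$. We use the subscript $0$ for the objects associated with $\omega_0$; in particular, $\Delta_0(0)=0$. Let $E_*$ be a zero of $\Delta$, which is an algebraic integer. Fix a prime ideal above $2$ in the ring of integers of $\bbQ(\omega,E_*)$. All congruences below are modulo this ideal, and are understood coefficientwise for Laurent series in $1/E$.

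Every $d$th root of unity is congruent to $1$. Thus $\omega\equiv\omega_0$ and $W\equiv W_0$. Replacing $\omega$ by $\omega_0$ in the $q\times q$ matrix $H(0)$ gives a matrix similar to $\bigoplus_{l=0}^{d-1}H_0(2\pi l/q,0)$. Therefore,
\[
\Delta\equiv\prod_{l=0}^{d-1}\big(\Delta_0-2\cos(2\pi l/d)-2\big)\equiv\Delta_0^d ,
\]
and so $\Delta_0(E_*)\equiv0$. By \eqref{eq:Q} for $\omega_0$, the first factor on the right of \eqref{eq:walks} is $1+4Q_0/\Delta_0$. Subtracting $1$ from \eqref{eq:walks} and dividing by $4$, we obtain
\[
W_0\equiv\frac{Q_0}{\Delta_0}+\sum_{j\geq1}\binom{2j-1}{j}^2\Delta_0^{-2j}.
\]
Multiply by $\Delta_0^d$ and keep the strictly positive powers of $E$. Since $\Delta_0(0)=0$, the result is
\[
Q\equiv Q_0\Delta_0^{d-1}+\sum_{1\leq j<d/2}\binom{2j-1}{j}^2\Delta_0^{d-2j}.
\]
Hence $Q(E_*)\equiv0$. Moreover $Q$ is even, so $E_*Q'(E_*)\equiv0$.

For even $q$, the two central bands touch at $E=0$ \cite{vanMouche,CEY}, which means that $\Delta(0)=\pm4$. Applying $E\,\rmd/\rmd E$ to \eqref{eq:Q} and evaluating at $E_*$, we conclude that
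\[
\frac{E_*^2\Delta''(E_*)}{4q}=(q-1)\Big(Q(E_*)-\frac{\Delta(0)}4\Big)+E_*Q'(E_*)\equiv1 .
\]
In particular, $\Delta''(E_*)\neq0$.
\end{proof}

\section{Analysis of the Band Functions}\label{sec:bands}

Let $\Phi$ be a smooth real function near $k_0\in\bbR^2$ with $\nabla^2\Phi(k_0)\neq0$, and let $\tilde\Phi$ be $\Phi$ minus its affine Taylor polynomial at $k_0$. Choose smooth coordinates $(s,w)$ centered at $k_0$ with $\partial_s^2\tilde\Phi(0,0)\neq0$, and let $s(w)$ solve $\partial_s\tilde\Phi=0$. The \emph{order} of $\Phi$ at $k_0$ is the order $m\geq2$ to which
\[
\Psi(w)=\tilde\Phi(s(w),w)
\]
vanishes at $0$. It does not depend on the coordinates, since $m-1$ is the Milnor number of $\tilde\Phi$; the singularity is of type $A_{m-1}$. One has $m=2$ if and only if $\det\nabla^2\Phi(k_0)\neq0$. If instead $e$ spans the kernel of $\nabla^2\Phi(k_0)$, then $m=3$ if and only if $\partial_e^3\Phi(k_0)\neq0$.

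Throughout this section, $f=f_j$ and $\phi=f\circ u$. We write
\begin{gather*}
c_1=\cos x,\qquad c_2=\cos y,\qquad \sigma=c_1+c_2,\qquad P=c_1c_2,\\
N=ac_2(1-c_1^2)+bc_1(1-c_2^2).
\end{gather*}
Since $a+b=1$,
\begin{equation}\label{eq:algebra}
N=\sigma-u(1+P),\qquad uN-(1-u^2)P=ab(c_1-c_2)^2 .
\end{equation}
From $\nabla^2\phi=f'\nabla^2u+f''\nabla u\otimes\nabla u$, we get
\begin{equation}\label{eq:det}
\det\nabla^2\phi=ab\,f'\,(f'P-f''N).
\end{equation}

The second derivative of $u$ in the direction $(b\sin y,-a\sin x)$ is $-abN$. So if $N(k_0)\neq0$, then $|u(k_0)|<1$ and the level curve of $u$ through $k_0$ is smooth with nonzero curvature. Fix $v\neq0$ parallel to $\nabla u(k_0)$. The nearby points where $\nabla u$ is parallel to $v$ form a curve $k(u)$, which we parametrize by the value of $u$. Set
\[
h(u)=v\cdot k(u).
\]
Along the curve, $v=h'\nabla u$. Differentiating this identity together with $u=a\cos x+b\cos y$, we find
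\begin{equation}\label{eq:flow}
c_1'=\frac{c_2(1-c_1^2)}N,\qquad c_2'=\frac{c_1(1-c_2^2)}N,\qquad\frac{h''}{h'}=\frac PN .
\end{equation}
In particular, $D_h$ and $D_h'$ are continuous functions of $(c_1,c_2)$ on $\{N\neq0\}$.

Take $v=\nabla\phi(k_0)$, so that $h'=f'$ at $u(k_0)$. Use $w=u-u(k_0)$ as one coordinate, and let $s$ run along the level curves. Then $\Psi=f-h$ up to a constant, and so
\begin{equation}\label{eq:contact}
\text{$\phi$ has order $m$ at $k_0$}\iff\text{$f'-h'$ has a zero of order $m-1$ at $u(k_0)$}.
\end{equation}
The following lemma should be compared with \eqref{eq:Df}.

\begin{lemma}\label{lem:fermi}
Suppose that $N\neq0$. If $N\sigma\geq0$, then $D_h\geq0$. If $N\sigma<0$, then $u\neq0$ and
\[
\pm D_h'+\frac4{1\pm u}D_h>0,
\]
where $\pm$ is the sign of $u$.
\end{lemma}

\begin{proof}
If $u=0$, then $N=\sigma$. If $P=0$, then $N=a\sigma$ or $N=b\sigma$. In these cases $N\sigma>0$, so by continuity we may assume $uP\neq0$. By reflection, we may also assume $u>0$.

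Put $T_i=c_i^{-2}-1$ and $\mu_j=ac_1T_1^j+bc_2T_2^j$, so that $\mu_0=u$ and $\mu_1=N/P$. By \eqref{eq:flow},
\[
\frac{h''}{h'}=\frac1{\mu_1},\qquad \mu_1c_i'=c_iT_i,\qquad\mu_1T_i'=-2T_i(1+T_i),
\]
and thus $\mu_1\mu_j'=-2j\mu_j-(2j-1)\mu_{j+1}$. This gives
\begin{equation}\label{eq:Sh}
\cS h=\frac3{2\mu_1^2}+\frac{\mu_2}{\mu_1^3},\qquad
(\cS h)'=\frac6{\mu_1^3}+\frac{5\mu_2}{\mu_1^4}+\frac{3(\mu_2^2-\mu_1\mu_3)}{\mu_1^5}.
\end{equation}
Introduce
\[
T=\frac{1-u^2}{u^2},\quad\tau=\frac{\mu_1}u,\quad\eta=\frac N{1-u^2},\quad r=\frac\tau T=\frac{u\eta}P,\quad\chi=\frac{\sigma^2}{P^2}.
\]
The second identity in \eqref{eq:algebra} shows that
\begin{equation}\label{eq:Ttau}
u^2(T-\tau)=-\frac{ab(c_1-c_2)^2}P\qquad\text{and}\qquad P\leq u\eta .
\end{equation}
Furthermore,
\begin{equation}\label{eq:hankel}
\begin{split}
\mu_0\mu_2-\mu_1^2&=abP(T_1-T_2)^2=-u^2(T-\tau)\chi,\\
\mu_1\mu_3-\mu_2^2&=T_1T_2(\mu_0\mu_2-\mu_1^2).
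\end{split}
\end{equation}
Insert \eqref{eq:hankel} into \eqref{eq:Sh}, and subtract $u^2A=T^{-1}+\frac32T^{-2}$ and $u^3A'=5T^{-2}+6T^{-3}$. We obtain
\begin{align}
u^2\tau^3D_h&=(T-\tau)\Big[\tau r+\tfrac32r(1+r)-\chi\Big],\label{eq:Dh}\\
u^3\tau^4D_h'&=(T-\tau)\Big[5\tau r(1+r)+6r(1+r+r^2)+\chi\Big(\frac{3T_1T_2}\tau-5\Big)\Big].\label{eq:Dhprime}
\end{align}
By \eqref{eq:Ttau}, the first of these can be rewritten as
\[
D_h=\frac{ab(c_1-c_2)^2}{uN^3}\,B,\qquad B=\sigma^2-\Big(1+\frac{u^2}2\Big)\eta^2-\frac32u\eta P .
\]
Since $N\leq\sigma$ by \eqref{eq:algebra}, there are three cases.

\emph{Case 1: $0<N\leq\sigma$.} From $(1-c_1)(1-c_2)\geq0$ we get $1+P\geq\sigma$. Hence $N\leq(1-u)\sigma$, that is, $\sigma\geq(1+u)\eta>0$. Using $P\leq u\eta$, we find $B\geq u(2-u)\eta^2>0$. So $D_h\geq0$.

\emph{Case 2: $N\leq\sigma\leq0$.} Here $\eta\leq N\leq\sigma\leq0$ and $P\leq u\eta<0$. Thus $B<0$, and again $D_h\geq0$.

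\emph{Case 3: $N<0<\sigma$.} Now $P\leq u\eta<0$, so $0<\tau<T$. Exchanging $(a,c_1)$ and $(b,c_2)$ if necessary, we have $c_1>-c_2>0$. Then
\[
T_2-T_1=\Big(\frac1{|c_2|}-\frac1{c_1}\Big)\Big(\frac1{|c_2|}+\frac1{c_1}\Big)\geq\chi,\qquad
u(T_1-\tau)=bc_2(T_1-T_2)>0 .
\]
The relation $\mu_2-(T_1+T_2)\mu_1+T_1T_2\mu_0=0$ and \eqref{eq:hankel} now yield
\[
\frac{T_1T_2}\tau=T_1+T_2-\tau+\chi\Big(\frac1r-1\Big)\geq\tau+\frac\chi r .
\]
We combine \eqref{eq:Dh} and \eqref{eq:Dhprime}, discard positive terms, and use $4u/(1+u)\leq2$:
\begin{align*}
\frac{u^3\tau^4}{T-\tau}\Big(D_h'+\frac4{1+u}D_h\Big)
&\geq6r+\chi\Big(3\tau+\frac{3\chi}r-5\Big)-2\tau\chi\\
&\geq\frac{6r^2-5r\chi+3\chi^2}r .
\end{align*}
The last quadratic form is positive definite, which finishes the proof.
\end{proof}

We can now classify the regular points. Call $k_0$ \emph{umbilic} for $\phi$ if $c_1=c_2=0$ there and $f''(0)=0$. Since $f''=-g''/(g')^3$, some band function has an umbilic point if and only if $\Delta$ and $\Delta''$ have a common zero.

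\begin{proposition}\label{prop:classify}
Let $k_0$ be regular for $\phi$. If $k_0$ is not umbilic, then $\nabla^2\phi(k_0)\neq0$ and $\phi$ has order at most $4$ at $k_0$. If $k_0$ is umbilic, then $\nabla^2\phi(k_0)=0$, and the cubic term $K$ of the Taylor expansion of $\phi$ at $k_0$ has no critical point in $\bbR^2\setminus\{0\}$.
\end{proposition}

\begin{proof}
Suppose first that $N(k_0)\neq0$. If the order exceeded $4$, then \eqref{eq:contact} would give $D_f=D_h$ and $D_f'=D_h'$ at $u(k_0)$. This contradicts Lemmas~\ref{lem:herglotz} and~\ref{lem:fermi}.

If $N(k_0)=0$ and $P(k_0)\neq0$, the order is $2$ by \eqref{eq:det}. If $N(k_0)=P(k_0)=0$, then $c_1=c_2=0$, and it remains to study such points. There are affine coordinates $z_1,z_2$ centered at $k_0$ with $c_i=\sin z_i$. Write
\[
f(u)=f(0)+f'(0)\big(u+\kappa_2u^2+\tfrac16\kappa_3u^3+O(u^4)\big).
\]
Since $z_i=c_i+c_i^3/6+O(c_i^5)$,
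\begin{equation}\label{eq:taylor}
\frac{\tilde\phi}{f'(0)}=\kappa_2u^2+\frac{\kappa_3u^3-ac_1^3-bc_2^3}6+O(u^4+|c_1|^5+|c_2|^5).
\end{equation}

Let $\kappa_2\neq0$. In the coordinates defined by $c_1=s+bw$ and $c_2=s-aw$, we have $u=s$ and $ac_1^3+bc_2^3=s^3+3absw^2+ab(b-a)w^3$. Hence $s(w)=abw^2/(4\kappa_2)+O(w^3)$, and
\begin{equation}\label{eq:special}
\frac{\Psi(w)}{f'(0)}=\frac{ab(a-b)}6w^3-\frac{a^2b^2}{16\kappa_2}w^4+O(w^5).
\end{equation}
The order is $3$ if $a\neq b$, and $4$ if $a=b$.

Let $\kappa_2=0$. By \eqref{eq:taylor}, the Hessian vanishes, and $K$ is a nonzero multiple of $\kappa_3(az_1+bz_2)^3-az_1^3-bz_2^3$. At a critical point of $K$,
\[
z_1^2=z_2^2=\kappa_3(az_1+bz_2)^2,
\]
and then $|az_1+bz_2|\leq|z_1|$. But Lemma~\ref{lem:herglotz} gives $\kappa_3=\cS f(0)<A(0)=1$. This forces $z_1=z_2=0$.
\end{proof}

We turn to the conical points. By reflection, it is enough to consider $k=0$.

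\begin{lemma}\label{lem:cone}
Suppose that $0$ is conical for $\phi$. As $\varepsilon\downarrow0$,
\[
\varepsilon^{-1}\big(\phi(\varepsilon k)-\phi(0)\big)\to F'(0)\sqrt{ax^2+by^2}\quad\text{in }C^\infty_{\mathrm{loc}}(\bbR^2\setminus\{0\}).
\]
There is $c>0$ such that, for small $k\neq0$, we have $|\det\nabla^2\phi(k)|\geq c$, and all other band functions differ from $\phi(k)$ by at least $c|k|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:herglotz}, $\phi=F(\theta)$ with
\[
\theta=\arccos u=2\arcsin\sqrt{a\sin^2(x/2)+b\sin^2(y/2)}\asymp|k| .
\]
This gives the convergence. The separation follows because the neighboring band function is $F(-\theta)$. Next, $f'=-F'/\sin\theta$ and
\[
\frac{f''}{f'}=\frac u{1-u^2}\Big(1-\frac{F''(\theta)}{F'(\theta)}\tan\theta\Big).
\]
With $r=uN/((1-u^2)P)$ as before, \eqref{eq:det} becomes
\[
\det\nabla^2\phi=abP\,\frac{F'(\theta)^2}{\sin^2\theta}\Big[(1-r)+r\,\frac{F''(\theta)}{F'(\theta)}\tan\theta\Big].
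\]
By \eqref{eq:algebra}, $0\leq r-1=O(\theta^2)$. If $F''(0)\neq0$, the bracket has size comparable to $\theta$. If $F''(0)=0$, then $F''/F'=\cS F(0)\,\theta+O(\theta^2)$ with $\cS F(0)<0$, so the bracket is at most $-c\theta^2$. In both cases the determinant stays away from zero.
\end{proof}

For the lower bound, we need to know that order $4$ actually occurs.

\begin{lemma}\label{lem:cusp}
If $\Delta$ and $\Delta''$ have no common zero, then $\phi_q$ has a regular point of order $4$.
\end{lemma}

\begin{proof}
For $a=b$, this follows from \eqref{eq:special}. Otherwise we may assume $a>b$, after exchanging $x$ and $y$. The hypothesis implies $q\geq2$. The zeros of $g'$ are real and lie to the left of $f_q((-1,1))$, so $g'>0$ and $g''>0$ on that interval. Thus, for $f=f_q$, the function $\ell=-f'/f''$ is continuous and positive on $[-a,b]$.

For small $\varepsilon,\varepsilon'>0$, consider the rectangle $-1\leq c_1\leq-\varepsilon'$, $\varepsilon\leq c_2\leq1$, on which $u\in[-a,b]$. The continuous function
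\[
\mu_1+\ell(u)=\frac a{c_1}+\frac b{c_2}-u+\ell(u)
\]
is positive on the side $c_1=-1$. It is negative on the side $c_1=-\varepsilon'$, provided $\varepsilon'$ is small in terms of $\varepsilon$. Its zero set separates these two sides, and so contains a connected set $Z$ meeting both of the other sides. On $Z$, we have $N=P\mu_1>0$ and $h''/h'=f''/f'$.

At points of $Z$ with $c_2=1$, we have $\sigma\geq0$. Hence $\cS h\geq A>\cS f$ there, by Lemmas~\ref{lem:herglotz} and~\ref{lem:fermi}. At points of $Z$ with $c_2=\varepsilon$, we have $a/c_1=-b/\varepsilon+O(1)$, and therefore
\[
\mu_2=b(1-b^2/a^2)\varepsilon^{-3}+O(\varepsilon^{-2}).
\]
By \eqref{eq:Sh}, $\cS h=\frac32\ell^{-2}-\mu_2\ell^{-3}$, which is smaller than $\cS f$ at these points if $\varepsilon$ is small. So $\cS h=\cS f$ somewhere on $Z$. At such a point the order is at least $4$ by \eqref{eq:contact}, and it equals $4$ by Proposition~\ref{prop:classify}.
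\end{proof}

\section{Optimal Dispersion for Rational Flux}\label{sec:disp}

Write $\mathcal M(t)=\|e^{-\iop tH}\|_{\ell^1\to\ell^\infty}$, which is the supremum of the moduli of the matrix elements of $e^{-\iop tH}$. The $(i,j)$ entry of any power of $H(\xi)$ contains only frequencies $e^{\iop l\cdot\xi}$ with $l_1\equiv j-i\pmod q$. So \eqref{eq:kernel} accounts for all nonzero Fourier coefficients of $e^{-\iop tH(\xi)}$, and
\begin{equation}\label{eq:norm}
\mathcal M(t)=\max_{i,j}\sup_{l\in\bbZ^2}\bigg|\int_{\bbT^2}e^{\iop l\cdot\xi}\,[e^{-\iop tH(\xi)}]_{ij}\,\frac{\rmd\xi}{4\pi^2}\bigg| .
\end{equation}
Away from finitely many $\xi\in\bbT^2$,
\[
e^{-\iop tH(\xi)}=\sum_{j=1}^qe^{-\iop t\phi_j(k)}\Pi_j(k),\qquad k=q\xi,
\]
where the rank-one projection $\Pi_j$ is smooth near each regular point of $\phi_j$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The last two sentences of the theorem follow from the first and Lemma~\ref{lem:arith}. The function $\mathcal M$ is even, continuous, and positive, so it suffices to prove \eqref{eq:main} for large $t>0$.

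\emph{The upper bound.} By \eqref{eq:norm} and a partition of unity, it is enough to show the following. For each $j$ and $k_0$, and every smooth $\beta$ supported sufficiently near $k_0$, the integral
\[
I=\int_{\bbR^2}e^{\iop(\zeta\cdot k-t\phi_j(k))}\beta(k)\Pi_j(k)\,\rmd k
\]
is $O(t^{-\gamma})$, uniformly in $\zeta\in\bbR^2$. If $k_0$ is regular and not umbilic, then Proposition~\ref{prop:classify} and Lemma~\ref{lem:osc}(a) give $I=O(t^{-3/4})$.

In the remaining cases, we use a smooth partition of unity to write $I=\sum_\varepsilon I_\varepsilon$, where $\varepsilon$ runs over small dyadic numbers and $I_\varepsilon$ is localized to $\varepsilon/2\leq|k-k_0|\leq2\varepsilon$. Trivially, $I_\varepsilon=O(\varepsilon^2)$. The substitution $k=k_0+\varepsilon z$ turns $I_\varepsilon$ into $\varepsilon^2$ times an integral over the fixed annulus $1/2\leq|z|\leq2$. We apply Lemma~\ref{lem:osc} in finitely many neighborhoods that cover this annulus.

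Let $k_0$ be umbilic, so that $\gamma=2/3$. The rescaled amplitudes are bounded in $C^\infty$. Up to affine terms, the rescaled phase is $-t\varepsilon^3\Phi_\varepsilon$, where $\Phi_\varepsilon\to K$ in $C^\infty$ as $\varepsilon\downarrow0$. Write $K(z)=\Gamma(z,z,z)$ with $\Gamma$ symmetric and trilinear. By Proposition~\ref{prop:classify}, $\Gamma(z,z,\cdot)\neq0$ for all $z\neq0$. In particular, $\nabla^2K(z)\neq0$. If $e\neq0$ lies in its kernel, then $\Gamma(z,e,\cdot)=0$, so $e$ and $z$ are linearly independent. Since $\Gamma(e,e,z)=0$ and $\Gamma(e,e,\cdot)\neq0$, we get $\Gamma(e,e,e)\neq0$. Thus $K$ has order at most $3$ throughout the annulus, and Lemma~\ref{lem:osc}(a) yields
\[
\|I\|\lesssim\sum_\varepsilon\varepsilon^2\min\big\{1,(t\varepsilon^3)^{-5/6}\big\}\lesssim t^{-2/3}.
\]

Let $k_0$ be conical. By Lemma~\ref{lem:cone}, $\Pi_j(k)$ is the Riesz projection for a circle of radius comparable to $|k-k_0|$, whose distance from the spectrum of $H(\xi)$ is of the same size. Differentiating the resolvent shows that the derivatives of $\Pi_j$ of order $n$ are $O(|k-k_0|^{-n})$. So the rescaled amplitudes are again bounded in $C^\infty$. Up to affine terms, the rescaled phase is $-t\varepsilon\Phi_\varepsilon$. By Lemma~\ref{lem:cone}, $\Phi_\varepsilon$ converges in $C^\infty$ to a function whose Hessian is nowhere zero, and $|\det\nabla^2\Phi_\varepsilon|\gtrsim\varepsilon^2$. For $t\varepsilon\geq1$, Lemma~\ref{lem:osc}(b) gives $\|I_\varepsilon\|\lesssim\varepsilon^2\varepsilon^{-1}(t\varepsilon)^{-1}=t^{-1}$. Hence
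\[
\|I\|\lesssim\sum_\varepsilon\min\{\varepsilon^2,t^{-1}\}\lesssim t^{-1}\log t ,
\]
which completes the proof of the upper bound.

\emph{The lower bound.} We use a Knapp-type example. Let $k_0$ be regular for $\phi_j$, and let $\beta_1$ be a smooth cutoff with small support that equals $1$ near $k_0$. Viewed as a function of $\xi\in\bbT^2$, the matrix $e^{\iop\zeta\cdot k}\beta_1(k)\Pi_j(k)$ has Fourier coefficients whose $\ell^1$ norm is bounded uniformly in $\zeta\in\bbR^2$. Since $e^{-\iop t\phi_j}=\tr(e^{-\iop tH(\xi)}\Pi_j)$, it follows from \eqref{eq:norm} that
\[
\sup_{\zeta\in\bbR^2}\bigg|\int e^{\iop(\zeta\cdot k-t\phi_j(k))}\beta_1(k)\,\rmd k\bigg|\lesssim\mathcal M(t).
\]
Let $\beta_2$ be smooth and supported in $\{\beta_1=1\}$, and let $\tilde\phi_j$ be $\phi_j$ minus its affine Taylor polynomial at $k_0$. Expanding $\beta_2$ as a Fourier integral gives
\begin{equation}\label{eq:knapp}
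\bigg|\int e^{-\iop t\tilde\phi_j(k)}\beta_2(k)\,\rmd k\bigg|\lesssim\mathcal M(t)\,\|\hat\beta_2\|_{L^1}.
\end{equation}
Take for $\beta_2$ an affine image of a fixed nonnegative bump function, supported in a rectangle on which $t|\tilde\phi_j|\leq1$. The norm $\|\hat\beta_2\|_{L^1}$ is invariant under affine changes of variables. So \eqref{eq:knapp} bounds $\mathcal M(t)$ from below by a constant times the area of the rectangle.

If $\Delta$ and $\Delta''$ have a common zero, let $k_0$ be an umbilic point. Then $\tilde\phi_j=O(|k-k_0|^3)$, and a square of side $ct^{-1/3}$ gives $\mathcal M(t)\gtrsim t^{-2/3}$. Otherwise, let $k_0$ be the point of order $4$ from Lemma~\ref{lem:cusp}. In orthogonal coordinates $(s,w)$ centered at $k_0$, with the $w$-axis along the kernel of the Hessian, $\tilde\phi_j=O(s^2+|s|w^2+w^4)$. A rectangle with sides $ct^{-1/2}$ and $ct^{-1/4}$ gives $\mathcal M(t)\gtrsim t^{-3/4}$.
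\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hofstadter}]
Apply Theorem~\ref{thm:general} and Lemma~\ref{lem:arith} with $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nls}]
Equation \eqref{eq:nls} is locally well posed in $\ell^2$ and conserves the $\ell^2$ norm, so solutions are global. We treat $t\geq0$, the other case being the same. Put $\delta_1=\|\psi(0)\|_1$ and $Y(t)=\sup_{0\leq s\leq t}\langle s\rangle^\gamma\|\psi(s)\|_\infty$. Since $\||\psi|^\nu\|_1\leq\delta_1^2\|\psi\|_\infty^{\nu-2}$, Duhamel's formula and \eqref{eq:main} give
\[
\|\psi(t)\|_\infty\leq M\delta_1\langle t\rangle^{-\gamma}+M\delta_1^2Y(t)^{\nu-2}\int_0^t\langle t-s\rangle^{-\gamma}\langle s\rangle^{-\gamma(\nu-2)}\,\rmd s .
\]
The integral is $O(\langle t\rangle^{-\gamma})$ because $\gamma(\nu-2)>1$. Hence $Y\leq M\delta_1+C\delta_1^2Y^{\nu-2}$. As $Y$ is continuous and $Y(0)\leq\delta_1$, we conclude that $Y\leq2M\delta_1$ for all times when $\delta_1$ is small.
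\end{proof}

\appendix
\section{Oscillatory Integrals in the Plane}

Part (a) of the next lemma is a special case of Duistermaat's uniform estimates for simple singularities \cite{Duistermaat}. We include the short standard argument, since it also gives part (b).

\begin{lemma}\label{lem:osc}
Let $\Phi_0$ be smooth and real on a closed disc $V$ centered at $k_0$, with $\nabla^2\Phi_0(k_0)\neq0$. There are a neighborhood $V'\subset V$ of $k_0$, constants $C,\delta_0>0$, and an integer $L$ with the following property. Let $\Phi$ be smooth and real with $\|\Phi-\Phi_0\|_{C^L(V)}\leq\delta_0$, let $\beta\in C_c^\infty(V')$, $t\geq1$, and $\zeta\in\bbR^2$, and put
\[
J=\int e^{\iop(\zeta\cdot k-t\Phi(k))}\beta(k)\,\rmd k .
\]
\begin{enumerate}
\item[(a)] If $\Phi_0$ has finite order $m$ at $k_0$, then $|J|\leq C\|\beta\|_{C^L}t^{-1/2-1/m}$.
\item[(b)] If $|\det\nabla^2\Phi|\geq\delta$ on $V$, where $0<\delta\leq1$, then $|J|\leq C\|\beta\|_{C^L}\delta^{-1/2}t^{-1}$.
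\end{enumerate}
\end{lemma}

\begin{proof}
Choose orthogonal coordinates $(s,w)$ centered at $k_0$ with $\partial_s^2\Phi_0(k_0)\neq0$, and set $\Phi_\zeta=\Phi-\zeta\cdot k/t$. Fix a small $\delta_1>0$, and take $V'$ and $\delta_0$ small in terms of $\delta_1$. If $|\zeta/t-\nabla\Phi_0(k_0)|\geq\delta_1$, then $|\nabla\Phi_\zeta|\geq\delta_1/2$ on $V'$, and one integration by parts gives $|J|\lesssim\|\beta\|_{C^1}t^{-1}$.

Otherwise, $\Phi_\zeta$ is close to $\tilde\Phi_0$ in $C^L$, up to an additive constant. On a fixed small rectangle containing $V'$, the derivative $\partial_s^2\Phi_\zeta$ is then bounded away from zero, and $\partial_s\Phi_\zeta=0$ has a unique solution $s_\zeta(w)$. Up to a constant, the function $\Psi_\zeta(w)=\Phi_\zeta(s_\zeta(w),w)$ is close in $C^{L-1}$ to the function $\Psi$ associated with $\Phi_0$. Stationary phase in $s$, with $w$ as a parameter \cite[Theorems~7.7.5 and~7.7.6]{Hormander}, gives
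\[
J=t^{-1/2}\int e^{-\iop t\Psi_\zeta(w)}\tilde\beta(w)\,\rmd w+O\big(\|\beta\|_{C^L}t^{-3/2}\big),
\]
where $\tilde\beta$ is supported in a small interval and $\|\tilde\beta\|_{C^1}\lesssim\|\beta\|_{C^L}$. In case (a), $|\Psi_\zeta^{(m)}|\gtrsim1$ on that interval. In case (b), $|\Psi_\zeta''|=|\det\nabla^2\Phi|/|\partial_s^2\Phi|\gtrsim\delta$. The van der Corput lemma \cite[Chapter~VIII, \S1.2]{Stein} bounds the integral by a constant times $\|\tilde\beta\|_{C^1}t^{-1/m}$ and $\|\tilde\beta\|_{C^1}(\delta t)^{-1/2}$, respectively.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BVZ} C.~B\'eguin, A.~Valette, and A.~\.Zuk. On the spectrum of a random walk on the discrete Heisenberg group and the norm of Harper's operator. \emph{J. Geom. Phys.}, 21:337--356, 1997.

\bibitem{BS} J.~Bellissard and B.~Simon. Cantor spectrum for the almost Mathieu equation. \emph{J. Funct. Anal.}, 48:408--419, 1982.

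\bibitem{BDT} D.~Benko, P.~Dragnev, and V.~Totik. Convexity of harmonic densities. \emph{Rev. Mat. Iberoam.}, 28:947--960, 2012.

\bibitem{BDFY} A.~Black, D.~Damanik, J.~Fillman, and G.~Young. Dispersive estimates for limit-periodic Schr\"odinger operators. arXiv:2611.31497.

\bibitem{BG} V.~Borovyk and M.~Goldberg. The Klein--Gordon equation on $\bbZ^2$ and the quantum harmonic lattice. \emph{J. Math. Pures Appl.}, 107:667--696, 2017.

\bibitem{Chambers} W.~G. Chambers. Linear-network model for magnetic breakdown in two dimensions. \emph{Phys. Rev.}, 140:A135--A143, 1965.

\bibitem{CEY} M.-D. Choi, G.~A. Elliott, and N.~Yui. Gauss polynomials and the rotation algebra. \emph{Invent. Math.}, 99:225--246, 1990.

\bibitem{DFY} D.~Damanik, J.~Fillman, and G.~Young. Optimal dispersion for discrete periodic Schr\"odinger operators. arXiv:2505.14475.

\bibitem{Donoghue} W.~F. Donoghue, Jr. \emph{Monotone Matrix Functions and Analytic Continuation}. Springer, 1974.

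\bibitem{Duistermaat} J.~J. Duistermaat. Oscillatory integrals, Lagrange immersions and unfolding of singularities. \emph{Comm. Pure Appl. Math.}, 27:207--281, 1974.

\bibitem{GHJZ} H.~Ge, B.~Hua, L.~Jia, and P.~Zhou. Asymptotic behavior of discrete Schr\"odinger equations on the hexagonal triangulation. arXiv:2412.02947.

\bibitem{Harper} P.~G. Harper. Single band motion of conduction electrons in a uniform magnetic field. \emph{Proc. Phys. Soc. A}, 68:874--878, 1955.

\bibitem{Hofstadter} D.~R. Hofstadter. Energy levels and wave functions of Bloch electrons in rational and irrational magnetic fields. \emph{Phys. Rev. B}, 14:2239--2249, 1976.

\bibitem{HTY} Y.~Hong, Y.~Tadano, and C.~Yang. On the dispersive estimates for the discrete Schr\"odinger equation on a honeycomb lattice. arXiv:2503.08996.

\bibitem{Hormander} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, second edition, 1990.

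\bibitem{JK} S.~Jitomirskaya and I.~Krasovsky. Critical almost Mathieu operator: hidden singularity, gap continuity, and the Hausdorff dimension of the spectrum. arXiv:1909.04429.

\bibitem{KT} M.~Keel and T.~Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.}, 120:955--980, 1998.

\bibitem{MZ} Y.~Mi and Z.~Zhao. Dispersive estimates for periodic discrete one-dimensional Schr\"odinger operators. \emph{Proc. Amer. Math. Soc.}, 150:267--277, 2022.

\bibitem{Schultz} P.~Schultz. The wave equation on the lattice in two and three dimensions. \emph{Comm. Pure Appl. Math.}, 51:663--695, 1998.

\bibitem{SK} A.~Stefanov and P.~G. Kevrekidis. Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations. \emph{Nonlinearity}, 18:1841--1857, 2005.

\bibitem{Stein} E.~M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

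\bibitem{TKNN} D.~J. Thouless, M.~Kohmoto, M.~P. Nightingale, and M.~den Nijs. Quantized Hall conductance in a two-dimensional periodic potential. \emph{Phys. Rev. Lett.}, 49:405--408, 1982.

\bibitem{vanMouche} P.~van Mouche. The coexistence problem for the discrete Mathieu operator. \emph{Comm. Math. Phys.}, 122:23--33, 1989.

\bibitem{WOR} G.~H. Wannier, G.~M. Obermair, and R.~Ray. Magnetoelectronic density of states for a model crystal. \emph{Phys. Status Solidi B}, 93:337--342, 1979.

\end{thebibliography}

\end{document}
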